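# Site percolation on pseudo-random graphs: the optimal spectral condition and the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivelevich proved that site percolation with $p=(1+\varepsilon)/d$ on an $(n,d,\lambda)$-graph has a giant component and a long path, provided $\lambda/d<\delta(\varepsilon)$ for a very small $\delta(\varepsilon)$. We show that every $\delta<\varepsilon/(1+\varepsilon)$ works, and that this is best possible whenever $1/\varepsilon$ is an integer. Under the same condition all other components are logarithmic, and the path can be taken induced. We also treat the critical regime $p=(1+o(1))/d$, which Krivelevich left open. We determine the sizes of the largest components below, inside and above a window of relative width $(d/n)^{1/3}$.

## 1. Introduction

Let $G=(V,E)$ have $n$ vertices and maximum degree at most $d$. Put $N=n/d$ and assume throughout that $N\to\infty$. Each vertex is *open* independently with probability $p$. Let $G_p$ be the subgraph induced by the open vertices, and let $C_1,C_2,\dots$ be its components in decreasing order of size.

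Let $h$ be the second smallest eigenvalue of the Laplacian $L$ of $G$. If $G$ is $d$-regular with adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$, then $h=d-\lambda_2$, and we write $\lambda=\max(|\lambda_2|,|\lambda_n|)$. "Whp" means with probability tending to 1.

### Previous results

The following results concern $d$-regular graphs, a small fixed $\varepsilon>0$, $p=(1+\varepsilon)/d$, and $\lambda/d\le\delta(\varepsilon)$.

- Krivelevich [1] found a component of size $\varepsilon N$ and a path of length $\varepsilon^2N/5$. His proof needs $\delta=\varepsilon^{\Theta(1/\varepsilon)}$.
- Diskin and Krivelevich [2] determined $|C_1|$ up to an error $7\alpha N$, for $\alpha<\varepsilon^2$ and $\delta=\alpha^{2/\alpha}$. They also proved uniqueness of the giant.
- Diskin, Krivelevich, Markbreit and Zhukovskii [3] found an induced path of length $\varepsilon^2N/3$, with $\delta=\varepsilon^{24/\varepsilon^{12}}$.
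- Diskin, Krivelevich and Markbreit [4] proved $|C_2|\le100\varepsilon^{-2}\ln N$ for $d\to\infty$ and sufficiently small $\delta$. Their key lemma assumes that small sets have edge expansion $(1-\varepsilon^2/1000)d$.

Krivelevich [1] also asked how the largest component evolves when $p=(1+o(1))/d$. I know of no earlier result on this question for general pseudo-random graphs. For bond percolation on transitive graphs, see Nachmias [5].

### New results

The first theorem replaces $d$ in Krivelevich's theorem by the spectral gap $h$. Nothing is assumed about negative eigenvalues, and parts (a)–(c) do not need regularity.

**Theorem 1.** Let $0<\varepsilon=\varepsilon(n)=O(1)$ with $\varepsilon^3N\to\infty$. Suppose $h>0$ and $p=(1+\varepsilon)/h\le1$. Then whp:

(a) $|C_1|\ge(1-o(1))\,\varepsilon n/h$.

(b) $|C_2|\le7500(1+\varepsilon)^3\,(d/h)\,\varepsilon^{-2}\ln N$.

(c) $G_p$ has an induced path on at least $(1-o(1))\dfrac{\varepsilon^2hN}{4(1+\varepsilon)^2d}$ vertices.

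(d) If $G$ is $d$-regular and $\lambda_2\le A\varepsilon h$ for a constant $A$, then $|C_1|\ge(2-\zeta)\varepsilon N$, and $G_p$ has an induced path on at least $(\frac12-\zeta)\varepsilon^2N$ vertices. Here $\zeta=O_A(\sqrt\varepsilon)+o(1)$.

Applying this with $ph-1$ in place of $\varepsilon$ gives the following.

**Corollary 2.** Fix $\varepsilon>0$ and $\delta<\varepsilon/(1+\varepsilon)$. Let $G$ be $d$-regular with $\lambda_2\le\delta d$, and let $p=(1+\varepsilon)/d\le 1$. Then whp $|C_1|=\Omega(N)$, $|C_2|=O(\ln N)$, and $G_p$ has an induced path of length $\Omega(N)$. If $\varepsilon$ is small and $\delta=\varepsilon/10$, the component has at least $1.7\varepsilon N$ vertices and the path at least $0.39\varepsilon^2N$.

Let $\delta^*(\varepsilon)$ be the supremum of those $\delta$ for which $\lambda\le\delta d$ forces a component of size $\Omega(N)$ at $p=(1+\varepsilon)/d$. Corollary 2 and the examples in Section 7 give, for $0<\varepsilon\le1$,
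$$\frac1{1+1/\varepsilon}\ \le\ \delta^*(\varepsilon)\ \le\ \frac1{1+\lfloor1/\varepsilon\rfloor}.$$
Thus $\delta^*(\varepsilon)=\varepsilon-O(\varepsilon^2)$, and it is determined exactly when $1/\varepsilon$ is an integer.

The next theorem addresses the critical regime. Let $\mathcal W^\mu(u)=\mathcal W(u)+\mu u-u^2/2$, where $\mathcal W$ is standard Brownian motion. Let $\gamma_1\ge\gamma_2\ge\cdots$ be the lengths of the excursions of $\mathcal W^\mu$ above its running minimum.

**Theorem 3.** Let $G$ be $d$-regular. In (a) and (c), assume $\varepsilon\to0$, $\varepsilon^3N\to\infty$ and $\lambda/d=o(\varepsilon)$.

(a) If $p=(1-\varepsilon)/d$, then $|C_1|=(2+o_P(1))\,\varepsilon^{-2}\ln(\varepsilon^3N)$.

(b) If $\lambda/d=o(N^{-1/3})$ and $p=(1+\mu N^{-1/3})/d$ with $\mu\in\mathbb R$ fixed, then for each fixed $j$,
$$N^{-2/3}(|C_1|,\dots,|C_j|)\to(\gamma_1,\dots,\gamma_j)\quad\text{in distribution.}$$

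(c) If $p=(1+\varepsilon)/d$, then $|C_1|=(2+o_P(1))\,\varepsilon N$ and $|C_2|=(2+o_P(1))\,\varepsilon^{-2}\ln(\varepsilon^3N)$.

These are the asymptotics of the Erdős–Rényi graph on $N$ vertices [6, 7]. Section 7 shows that $o(\varepsilon)$ in (c) cannot be weakened to $c\varepsilon$ for any $c>0$, and that the exponent $1/3$ in the hypothesis of (b) is optimal. Since $\lambda\ge(1-o(1))\sqrt d$, that hypothesis forces $d\gg n^{2/5}$. In this range it holds whenever $\lambda=O(\sqrt d)$.

**Method.** We explore the graph one vertex at a time, as in [1]. We apply the spectral bound to the set of all queried vertices, open or closed, and pass to the open ones by a martingale. The existence proof is in the spirit of the isoperimetric bound of Benjamini and Schramm [8]. The uniqueness proof combines the spectral gap with the idea of Aizenman, Kesten and Newman [9] that distinct clusters share few boundary vertices.

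## 2. Preliminaries

Write $\Gamma(v)$ for the neighbourhood of a vertex and $\Gamma[C]$ for the closed neighbourhood of a set. Let $e(U,W)$ count the adjacent pairs in $U\times W$. Put $e(W)=e(W,W)/2$ and $\partial(W)=e(W,V\setminus W)$.

Since $G$ is not complete, $h\le d$. For $f\perp\mathbf 1$ we have $\langle f,Lf\rangle\ge h\|f\|^2$, and hence
$$\partial(W)\ge h|W|(1-|W|/n).\tag{1}$$
For regular $G$ we have $\lambda_2\ge0$ and $\lambda\ge1$. By (1) and the expander mixing lemma,
$$2e(W)\le\lambda_2|W|+\frac dn|W|^2,\qquad\Big|e(U,W)-\frac dn|U||W|\Big|\le\lambda\sqrt{|U||W|}.\tag{2}$$
Because $\lambda\ge1$, the hypotheses of Theorem 3 imply $d\to\infty$.

### The exploration

Fix an ordering of $V$. We maintain the *queried* vertices $Q_t$, the *discovered* vertices $D_t\supseteq Q_t$, and a stack $B_t=D_t\setminus Q_t$. All are initially empty. Step $t$ is as follows.

1. Pop the top vertex $v_t$ of the stack. If the stack is empty, let $v_t$ be the first undiscovered vertex, declare it discovered, and call it a *root*.
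2. Query $v_t$. Put $X_t=1$ if it is open and $X_t=0$ otherwise.
3. If $X_t=1$, discover and push all vertices of $\Gamma(v_t)\setminus D_{t-1}$, and call $v_t$ their *parent*.

The $X_t$ are independent Bernoulli$(p)$ variables. The quantity $g_t=|\Gamma(v_t)\setminus D_{t-1}|$ is known before $X_t$ is revealed.

An *epoch* runs from the choice of a root until the stack is next empty. The open vertices queried in an epoch, if there are any, form a component of $G_p$. If the first root $v$ is open, the first epoch queries exactly $\Gamma[C(v)]$, where $C(v)$ is the component of $v$. We call this epoch the *exploration from $v$*.

Let $r_t$ be the number of roots up to time $t$, and put
$$S_t=\sum_{i\le t}(X_ig_i-1),\qquad M_t=\sum_{i\le t}(X_i-p)g_i.$$
Directly from the definitions,
$$|D_t|=r_t+\sum_{i\le t}X_ig_i,\qquad|B_t|=r_t+S_t,\qquad\sum_{i\le t}g_i\ge e(Q_t,V\setminus D_t).\tag{3}$$
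For a stopping time $T$, Doob's inequality gives
$$\mathbb E\max_{t\le T}M_t^2\le4p\,\mathbb E\sum_{i\le T}g_i^2\le4d\,\mathbb E|D_T|.\tag{4}$$
For deterministic $T$ it gives
$$\max_{t\le T}|M_t|=O_P(d\sqrt{pT}),\qquad\max_{t\le T}\Big|\sum_{i\le t}(X_i-p)\Big|=O_P(\sqrt{pT}).\tag{5}$$
If the epoch containing step $t$ began at step $i$, then $|B_t|\le1+\sum_{j=i}^t(dX_j-1)$. Therefore
$$\max_{t\le T}|B_t|\le1+|pd-1|\,T+O_P(d\sqrt{pT}).\tag{6}$$

**Lemma 4.** For every $t$, the graph $G_p$ has an induced path on at least $|B_t|/d$ vertices.

*Proof.* Read the stack from bottom to top. By induction on $t$, the parent of each entry equals, or is an ancestor of, the parent of the next entry. So these parents lie on one path of open vertices descending from a root, and there are at least $|B_t|/d$ of them.

This path is induced. Indeed, if $u$ is a proper ancestor of the parent of $w$, then all of $\Gamma(u)$ was discovered at an earlier step than $w$. ∎

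### Two probabilistic tools

**Lemma 5.** Let $X_i\in\{0,1\}$ be adapted and $a_i\in[0,1]$ predictable. Suppose that $X_i=1$ has conditional probability $p$ whenever $a_i>0$. For $0<\theta\le1$, $x>0$ and either sign,
$$\mathbb P\Big(\exists t:\ \pm\sum_{i\le t}a_i(X_i-p)\ge\theta p\sum_{i\le t}a_i+\frac x\theta\Big)\le e^{-x}.$$

*Proof.* Since $e^y-1-y\le y^2$ for $|y|\le1$, the conditional mean of $e^{\pm\theta a_i(X_i-p)}$ is at most $e^{\theta^2pa_i}$. Apply the maximal inequality to the nonnegative supermartingale $\exp(\pm\theta\sum a_i(X_i-p)-\theta^2p\sum a_i)$. ∎

When we apply Lemma 5 to the exploration from an open vertex, the root and all steps after the epoch get weight $0$.

Let $Y$ be the total progeny of a branching process with offspring law $\mathrm{Bin}(\Delta,p)$. In a graph of maximum degree $\Delta$, and given that $v$ is open, $|C(v)|$ is stochastically dominated by $Y$. If $\Delta\to\infty$ and $p\Delta=1+\eta$ with $\eta\to0$, then uniformly in $k\ge1$,
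$$\mathbb P(Y\ge k)\le\begin{cases}(2+o(1))\eta+O(k^{-1/2}),&\eta\ge0,\\ O(k^{-1/2}e^{-\eta^2k/2}),&\eta\le0.\end{cases}\tag{7}$$
These standard bounds follow from the survival probability $(2+o(1))\max(\eta,0)$ and the Otter–Dwass formula $\mathbb P(Y=j)=j^{-1}\mathbb P(\mathrm{Bin}(\Delta j,p)=j-1)$.

## 3. Proof of Theorem 1(a)–(c)

### The giant component and the path

Put $s=\varepsilon n/(1+\varepsilon)$, and let $T$ be the first time that $|D_T|\ge s$. Then $|D_T|\le s+d+1$, and $\varepsilon^2s/d\to\infty$. So (4) gives $\max_{t\le T}|M_t|=o_P(\varepsilon s)$.

Write $z=|D_t|$. By (3) and (1),
$$z\ge p\big(\partial(D_t)-d|B_t|\big)+M_t\ge(1+\varepsilon)z(1-z/n)-pd|B_t|+M_t.$$
Equivalently,
$$pd|B_t|\ge\varepsilon z(1-z/s)+M_t.\tag{8}$$

Fix a small $\xi>0$. By (8), whp the stack is nonempty whenever $\xi s\le|D_t|\le(1-\xi)s$. We always have $|D_t|\ge t$, with equality when the stack is empty. Hence all steps in $[\xi s,(1-\xi)s]$ lie in one epoch. By (5), this epoch contains at least $(1-2\xi-o_P(1))ps$ open vertices. Since $ps=\varepsilon n/h$, this proves (a).

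At the first time that $|D_t|\ge s/2$, we have $z=(\frac12+o(1))s$. Then (8) gives $|B_t|\ge(1-o_P(1))\varepsilon s/(4pd)$, and Lemma 4 proves (c).

### The second component

Set
$$\theta=\frac{\varepsilon}{25(1+\varepsilon)},\qquad x=3\ln N,\qquad k=\frac{4pdx}{\theta^2}.$$
This $k$ is the bound claimed in (b). Fix distinct vertices $u,v$ and condition on both being open. Let $\mathcal E$ be the event that they lie in different components, each of size at least $k$. We claim that $\mathbb P(\mathcal E)\le12e^{-x}$.

Write
$$W=\Gamma[C(v)],\quad W'=\Gamma[C(u)],\quad w=|W|,\quad w'=|W'|,\quad I=W\cap W'.$$
Apply Lemma 5, with both signs, to the exploration from $v$ and each of the following weights. In every case set $a_i=0$ if $v_i\in\{u,v\}$.

1. $a_i=1$.
2. $a_i=g_i/d$.
3. $a_i=\mathbf 1\{v_i\notin W'\}$.
4. $a_i=\mathbf 1\{v_i\notin W'\}\cdot|(\Gamma(v_i)\cap W')\setminus D_{i-1}|/d$.

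For weights 3 and 4, include $C(u)$ in the initial $\sigma$-field. This reveals only the states of vertices in $W'$, and these have weight $0$, so the lemma applies. Also apply weights 1 and 2 with $u$ and $v$ exchanged.

With probability at least $1-12e^{-x}$, none of these twelve deviations occurs. Suppose that none occurs and that $\mathcal E$ holds. We derive a contradiction. Note that $u\notin W$ and $v\notin W'$.

Weight 1 gives $k\le|C(v)|\le2pw+2x/\theta$. As $pd\ge1$, it follows that $w\ge dx/\theta^2$. Thus
$$dx/\theta\le\theta w,\qquad x/\theta\le\theta pw.$$

The root has no neighbour outside $W$, so $\sum_{i\ge2}g_i\ge\partial(W)$. Weight 2 therefore gives $w\ge(1-\theta)p\,\partial(W)-\theta w$. The same argument applies to $W'$, so
$$p\,\partial(W)\le(1+3\theta)w,\qquad p\,\partial(W')\le(1+3\theta)w'.\tag{9}$$

Weights 1 and 3 count the same open vertices, because $C(v)\cap W'=\emptyset$. Hence
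$$(1-\theta)p(w-1)-\theta pw\le|C(v)|-1\le(1+\theta)p(w-1-|I|)+\theta pw,$$
which gives $|I|\le4\theta w$.

For weight 4 we have $d\sum a_iX_i\le|I|$ and $d\sum a_i\ge e(W\setminus W',W'\setminus W)$. Therefore
$$p\,e(W\setminus W',W'\setminus W)\le\frac{|I|+\theta w}{1-\theta}\le6\theta w.\tag{10}$$

Now consider the symmetric bilinear form
$$\Phi(f,g)=(1+\varepsilon)\langle f,g\rangle-p\langle f,Lg\rangle.$$
Since $ph=1+\varepsilon$, we have $\Phi(f,f)\le0$ for $f\perp\mathbf 1$. By (9),
$$\Phi(\mathbf 1_W,\mathbf 1_W)\ge(\varepsilon-3\theta)w,\qquad\Phi(\mathbf 1_{W'},\mathbf 1_{W'})\ge(\varepsilon-3\theta)w'.$$
An edge contributes negatively to $\langle\mathbf 1_W,L\mathbf 1_{W'}\rangle$ only if it joins $W\setminus W'$ to $W'\setminus W$, and then it contributes $-1$. So by (10),
$$\Phi(\mathbf 1_W,\mathbf 1_{W'})\le(1+\varepsilon)|I|+6\theta w\le10(1+\varepsilon)\theta w=\tfrac25\varepsilon w.$$
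The vector $f=\mathbf 1_W/w-\mathbf 1_{W'}/w'$ is orthogonal to $\mathbf 1$, yet
$$ww'\,\Phi(f,f)\ge\tfrac{22}{25}\varepsilon(w+w')-\tfrac45\varepsilon w>0.$$
This contradiction proves the claim.

If $|C_2|\ge k$, then at least $k^2$ ordered pairs of open vertices satisfy $\mathcal E$. By Markov's inequality,
$$\mathbb P(|C_2|\ge k)\le12e^{-x}(pn/k)^2\le N^2e^{-x}=1/N.$$
This proves (b). ∎

## 4. The drift of the exploration, and Theorem 1(d)

From now on $G$ is $d$-regular. Put $K_t=\sum_{i\le t}(d-g_i)$, so that
$$S_t=(pd-1)t-pK_t+M_t.\tag{11}$$
The following estimate is deterministic.

**Lemma 6.** Let $0<\beta\le1$ and $\beta^2T\ge1$. Suppose that $|B_t|\le\beta^2T$ for all $t\le T$. Then for all $t\le T$,
$$\frac{dt^2}{2n}-\frac{\lambda t}2\ \le\ K_t\ \le\ \frac{dt^2}{2n}+\lambda_2t+O(\beta)\Big(\lambda_2T+\frac{dT^2}n\Big).$$

*Proof.* We have
$$K_t=e(Q_t)+\sum_{i\le t}|\Gamma(v_i)\cap B_{i-1}|.$$
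The lower bound follows from (2), which also gives $e(Q_t)\le dt^2/(2n)+\lambda_2t/2$.

Split $[1,t]$ into $\lceil t/\ell\rceil$ intervals of at most $\ell=\lceil\beta T\rceil$ steps. For an interval $J$ with last step $j$, put $U_J=\{v_i:i\in J\}\cup B_j$. This set contains $B_{i-1}$ for every $i\in J$. Hence
$$\sum_{i\in J}|\Gamma(v_i)\cap B_{i-1}|\le e(U_J),$$
because an edge is counted only at the endpoint that is queried first.

Put $y=\ell+\beta^2T$. Then $|U_J|\le y\le3\beta T$, and $\lceil t/\ell\rceil y\le(t+\ell)(1+\beta)\le t+5\beta T$. By (2),
$$\sum_Je(U_J)\le\tfrac12(t+5\beta T)(\lambda_2+3\beta dT/n).$$
Adding the bound for $e(Q_t)$ proves the lemma. ∎

**Proof of Theorem 1(d).** We may assume that $\varepsilon$ is small in terms of $A$, since otherwise the claim is vacuous. We have $pd=1+O(\varepsilon)$ and $pd-1-p\lambda_2=\varepsilon$.

Take $T=\lfloor2\varepsilon n\rfloor$. Then $d\sqrt{pT}=o(\varepsilon^2n)$. By (6), whp Lemma 6 applies with $\beta=O(\sqrt\varepsilon)$. By (5) and (11), whp
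$$|B_t|\ge S_t\ge\varepsilon t-\frac{t^2}{2n}-\zeta_0\varepsilon^2n\qquad\text{for all }t\le T,$$
where $\zeta_0=O(\sqrt\varepsilon)+o(1)$.

The right side is positive for $3\zeta_0\varepsilon n\le t\le(2-3\zeta_0)\varepsilon n$. These steps therefore lie in one epoch, and (5) gives the bound on $|C_1|$. Lemma 4 at $t=\lfloor\varepsilon n\rfloor$ gives the path. ∎

## 5. Inside the window: Theorem 3(b)

We follow the scheme of Aldous [6]. Choose the ordering of $V$ uniformly at random, independently of the percolation. Put $\sigma=dN^{2/3}$.

**Convergence of the walk.** Fix $u_0>0$ and let $T=\lceil u_0\sigma\rceil$. By (6), $\max_{t\le T}|B_t|=O_P(dN^{1/3})$. So whp Lemma 6 applies with some $\beta\to0$. As $\lambda=o(dN^{-1/3})$, it gives
$$pK_t=\frac{t^2}{2n}+o_P(dN^{1/3})\qquad\text{uniformly in }t\le T.$$

We also have $d^2t-2dK_t\le\sum_{i\le t}g_i^2\le d^2t$ and $p\to0$. Hence the predictable quadratic variation of $M_{\lfloor u\sigma\rfloor}/(dN^{1/3})$ tends to $u$ in probability. Its jumps are at most $N^{-1/3}$ in absolute value. By the martingale functional central limit theorem, it converges to Brownian motion. So (11) gives
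$$\frac{S_{\lfloor u\sigma\rfloor}}{dN^{1/3}}\to\mathcal W^\mu(u)\tag{12}$$
in distribution, uniformly on compact intervals.

**Epochs and excursions.** The increments of $S$ are at least $-1$, and by (3) the $r$-th epoch ends when $S$ first hits $-r$. For a walk satisfying (12), Aldous's excursion lemma [6, §2.3] says the following. The rescaled pairs (start, length) of the intervals between these hitting times converge to the corresponding pairs for the excursions of $\mathcal W^\mu$. The convergence is in distribution, as point processes on $[0,\infty)\times(0,\infty)$ with the vague topology. Moreover, almost surely $\gamma_j>0$ for all $j$ and $\gamma_j\to0$ [6].

By (5), an epoch of length $\ell$ inside $[1,T]$ contains $p\ell+O_P(N^{1/3})$ open vertices, uniformly over such epochs. Since $p\sigma\sim N^{2/3}$, it remains to show that no large component is explored late.

**No late components.** Fix $y>0$, and call a component *large* if it has at least $yN^{2/3}$ vertices. By (7), the expected number of large components is $O(1)$. The expected number of them that avoid the first $\lceil JdN^{1/3}\rceil$ vertices of the ordering is therefore $O(e^{-Jy})$.

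By time $t$, the first $r_t$ vertices of the ordering have all been queried, and $r_t\ge-S_t$. Also $\mathcal W^\mu(u)\to-\infty$ as $u\to\infty$. Choose $J$ large and then $u$ large. By (12), with probability arbitrarily close to 1, the epoch of every large component starts by time $u\sigma$.

For sufficiently large $u'$, again with probability arbitrarily close to 1, the walk reaches a new minimum between times $u\sigma$ and $u'\sigma$. Then all these epochs have ended by time $u'\sigma$. This proves (b). ∎

## 6. Outside the window: Theorem 3(a) and (c)

In this section $\varepsilon\to0$, $\Lambda:=\ln(\varepsilon^3N)\to\infty$, $\lambda=o(\varepsilon d)$ and $pd\to1$. Note that $\varepsilon^{-2}\Lambda=o(\varepsilon N)$.

### Subcritical subgraphs

Theorem 3(a) is the case $H=G$ of the next lemma.

**Lemma 7.** Let $H$ be an induced subgraph of $G$ with at least $n/2$ vertices. Suppose that $p\deg_H(v)=1-(1+o(1))\varepsilon$, uniformly over its vertices. Then the largest component of $H_p$ has $(2+o_P(1))\varepsilon^{-2}\Lambda$ vertices.

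*Proof.* We work in $H$. Let $\Delta\sim d$ be its maximum degree. Changing $\varepsilon$ by a factor $1+o(1)$, we may assume that $p\Delta=1-\varepsilon$. Let $\mathbb P_p^v$ denote the percolation measure conditioned on $v$ being open.

*Upper bound.* Put $k^+=\lceil2\varepsilon^{-2}\Lambda\rceil$. By (7),
$$\mathbb P_p^v(|C(v)|\ge k^+)=O(\varepsilon e^{-\Lambda}).\tag{13}$$
So the expected number of components of size at least $k^+$ is $O(N\varepsilon e^{-\Lambda}/k^+)=O(1/\Lambda)$.

For the lower bound, fix $0<\xi<1/10$ and put
$$k=\lceil(2-14\xi)\varepsilon^{-2}\Lambda\rceil,\qquad p'=(1+\xi\varepsilon)/\Delta.$$
We first reach size $k$ at the slightly supercritical density $p'$, and then change the measure.

*Step 1: reaching size $k$ at density $p'$.* Explore from $v$, with weights $a_i=g_i/\Delta$ for $i\ge2$. Suppose that $|C(v)|<k$, and let $W$ be the closed neighbourhood of $C(v)$ in $H$. Then $w=|W|\le(\Delta+1)k=o(\varepsilon n)$. By (2) and the degree assumption, $\partial_H(W)\ge(1-o(\varepsilon))\Delta w$.

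With $\theta=\xi\varepsilon/2$, it follows that
$$(1-\theta)p'\sum a_i\ge\frac w\Delta,\qquad\text{while}\qquad\sum a_iX_i=\frac{w-1-\deg_H(v)}\Delta\le\frac w\Delta-\frac12.$$
By Lemma 5 with $x=\theta/2$, this has probability at most $e^{-\theta/2}$. Hence $\mathbb P_{p'}^v(|C(v)|\ge k)\ge\xi\varepsilon/5$.

*Step 2: change of measure.* Stop at the step $\tau$ at which the $k$-th open vertex is found or the epoch ends. Put $R=\sum_{2\le i\le\tau}(X_i-p')$. Under $\mathbb P^v_{p'}$, Wald's identities and (7) give
$$\mathbb ER^2\le p'\,\mathbb E(\tau-1)\le\mathbb E\min(|C(v)|,k)=O(\varepsilon k+\sqrt k)=O(\varepsilon k).$$
Thus $R>\xi\varepsilon k$ has probability $O(1/(\varepsilon k))=o(\varepsilon)$. The event
$$\mathcal F=\{|C(v)|\ge k,\ R\le\xi\varepsilon k\}$$
is determined by the first $\tau$ steps, and $\mathbb P^v_{p'}(\mathcal F)\ge\xi\varepsilon/6$.

On $\mathcal F$, steps $2,\dots,\tau$ reveal $k-1$ open vertices and $m$ closed ones, where $p'm\ge(k-1)(1-p')-\xi\varepsilon k$. Put
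$$\rho=1-p/p'\sim(1+\xi)\varepsilon,\qquad y=\frac{\rho p'}{1-p'}=o(\varepsilon).$$
The likelihood ratio of $p$ to $p'$ is $(1-\rho)^{k-1}(1+y)^m$. We have $my\ge\rho(k-1)-(1+o(1))\xi\varepsilon\rho k$ and $\ln(1+y)\ge y(1-y)$. So the logarithm of the ratio is at least
$$-(1+o(1))(\rho^2/2+\xi\varepsilon\rho)k\ \ge\ -(\tfrac12+3\xi)\varepsilon^2k\ \ge\ -(1-\xi)\Lambda.$$
Consequently $\mathbb P^v_p(|C(v)|\ge k)=\Omega(\varepsilon e^{-(1-\xi)\Lambda})$, uniformly in $v$.

*Step 3: from expectation to probability.* By (13), the same lower bound holds for $\mathbb P_p^v(k\le|C(v)|<k^+)$. So the number $Z$ of components of size at least $k$ satisfies
$$\mathbb EZ=\Omega\big(N\varepsilon e^{-(1-\xi)\Lambda}/k^+\big)=\Omega(e^{\xi\Lambda}/\Lambda)\to\infty.$$
The van den Berg–Kesten inequality [10] says that increasing events occur on disjoint sets of vertices with probability at most the product of their probabilities. Hence $\mathbb P(Z\ge j)\le\mathbb P(Z\ge1)^j$ for all $j$. Summing over $j$ shows that $\mathbb P(Z\ge1)\to1$. Since $\xi$ is arbitrary, the lemma follows. ∎

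For the rest of this section, $p=(1+\varepsilon)/d$.

### The size of the giant

Here $ph=1+(1-o(1))\varepsilon$, so Theorem 1(d) gives $|C_1|\ge(2-o(1))\varepsilon N$ whp.

Let $Z'$ count the vertices in components of size at least $\varepsilon^{-2}\Lambda$. By (7), $\mathbb EZ'\le(2+o(1))\varepsilon N$. Also $Z'\ge0$ always, and $Z'\ge|C_1|\ge(2-o(1))\varepsilon N$ whp. Together these force $Z'=(2+o_P(1))\varepsilon N$. Hence
$$|C_1|=(2+o_P(1))\varepsilon N,\qquad|C_2|=o_P(\varepsilon N).\tag{14}$$

### Upper bound for the second component

By (14), there is $\alpha\to0$ such that $|C_2|\le\alpha\varepsilon N$ whp. Fix a small $\xi>0$ and put $k=\lceil2\Lambda/((1-3\xi)\varepsilon^2)\rceil$. We show that whp no component has size $j\in[k,\alpha\varepsilon N]$.

For a connected set $C\ni v$ with $|C|=j$ and $|\Gamma[C]|=w$, we have
$$\mathbb P^v_p(C(v)=C)=p^{j-1}(1-p)^{w-j}.$$

First consider sets with $w\ge(1-\xi\varepsilon)dj$. The ratio of this probability to its value at density $1/d$ is
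$$(1+\varepsilon)^{j-1}\Big(1-\frac{\varepsilon}{d-1}\Big)^{w-j}\le e^{-(1-3\xi)\varepsilon^2j/2}\le e^{-\Lambda}.$$
By (7) at density $1/d$, these sets have total probability $O(k^{-1/2}e^{-\Lambda})=O(\varepsilon e^{-\Lambda})$.

Next suppose that $C(v)$ has size $j$ and $w<(1-\xi\varepsilon)dj$. Explore from $v$ with weights $a_i=1-g_i/d$. Since $w=1+dj-d\sum a_iX_i$, we get $\sum a_iX_i>\xi\varepsilon j$. On the other hand, (2) gives
$$p\sum a_i\le\frac{2p\,e(\Gamma[C(v)])}d\le pw\Big(\frac\lambda d+\frac wn\Big)=o(\varepsilon j).$$
By Lemma 5 with $\theta=1$, this has probability at most $e^{-\xi\varepsilon j/2}$. The sum over $j\ge k$ is $O(\varepsilon^{-1}e^{-\xi\Lambda/\varepsilon})=o(\varepsilon e^{-\Lambda})$.

The expected number of components with size in $[k,\alpha\varepsilon N]$ is therefore $O(N\varepsilon e^{-\Lambda}/k)=O(1/\Lambda)$. So $|C_2|<k$ whp.

### Lower bound for the second component

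We explore the giant and then apply Lemma 7 to most of what remains.

Run the exploration until the end of the epoch containing step $\lceil\varepsilon n\rceil$, and let $Q$ be the queried set. By the proof of Theorem 1(d), whp this epoch starts at time $o(\varepsilon n)$ and ends after time $(2-o(1))\varepsilon n$. By (5) and (14), whp it explores $C_1$, and $\kappa:=|Q|/n=(2+o(1))\varepsilon$.

Condition on such an exploration. The states outside $Q$ are still independent, and no open vertex of $Q$ has a neighbour outside $Q$.

Choose $\beta\to0$ so slowly that $\lambda=o(\beta^2\varepsilon d)$. Let $R_0$ be the set of vertices outside $Q$ with fewer than $(\kappa-\beta\varepsilon)d$ neighbours in $Q$. By (2),
$$|R_0|\le\frac{\lambda^2|Q|}{(\beta\varepsilon d)^2}=o(\beta\varepsilon n).$$
Delete $Q\cup R_0$. Then repeatedly delete any vertex with more than $(\kappa+3\beta\varepsilon)d$ deleted neighbours.

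Suppose that the set $R_1$ deleted in this second stage reaches size $\lfloor\beta\varepsilon n\rfloor$. Then $F=Q\cup R_0\cup R_1$ satisfies
$$|F|\le(\kappa+2\beta\varepsilon)n,\qquad e(R_1,F)\ge(\kappa+3\beta\varepsilon)d|R_1|.$$
By (2), $\beta\varepsilon d\le\lambda\sqrt{|F|/|R_1|}=O(\lambda\beta^{-1/2})$. This contradicts the choice of $\beta$.

So the remaining graph $H$ has $(1-o(1))n$ vertices, each of degree $(1-2\varepsilon+o(\varepsilon))d$. Thus $p\deg_H(v)=1-(1+o(1))\varepsilon$. By Lemma 7, $H_p$ has a component of size $(2+o_P(1))\varepsilon^{-2}\Lambda$, and it lies in a component of $G_p$ other than $C_1$. This completes the proof of Theorem 3. ∎

## 7. Sharpness

Let $q$ be prime and $2\le m=o(q)$. Choose $m$ directions in the plane $\mathbb F_q^2$, and join two points if the line through them has a chosen direction. This is a classical Latin square (net) graph. The case $m=2$ is the two-dimensional Hamming torus, on which site percolation was studied by Sivakoff [11].

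Consider the sum of a nontrivial character of $\mathbb F_q^2$ over the nonzero points of a line through the origin. It equals $q-1$ for one such line and $-1$ for all the others. So the nontrivial eigenvalues are $q-m$ and $-m$, and
$$n=q^2,\qquad d=m(q-1),\qquad\lambda=\lambda_2=q-m,\qquad h=(m-1)q.$$
In particular, $\lambda/d<1/m$ and $\lambda/d\sim1/m$. Put $\Delta=(m-1)(q-1)$, so that $\Delta<h$.

**Proposition 8.** These graphs have the following properties.

(i) If $p\le1/\Delta$, and in particular if $p\le1/h$, then $|C_1|=O_P(N^{2/3})$.

(ii) If $p=(1+\eta)/h$ with $\eta\to0$, $\eta^3N\to\infty$ and $1/m=O(\eta)$, then $|C_1|=(2+o_P(1))\eta N$.

(iii) If $m=o(N^{1/3})$ and $p=1/d$, then $|C_1|=o_P(N^{2/3})$.

*Proof.* When a non-root vertex is queried, the whole line joining it to its parent has already been discovered. Hence $g_i\le\Delta$ at such steps. So, given that $v$ is open, $|C(v)|-1$ is dominated by a sum of $\mathrm{Bin}(d,p)$ independent copies of the total progeny $Y$ with offspring law $\mathrm{Bin}(\Delta,p)$. By Markov's inequality,
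$$\mathbb P_p^v(|C(v)|>j)\le pd\,\mathbb E\min(Y,j)/j.\tag{15}$$

In (i) we may take $p=1/\Delta$ by monotonicity, and then $pd\le2$. By (7) and (15), the expected number of components larger than $j$ is $O(Nj^{-3/2})$.

In (ii) we have $pd\to1$ and $p\Delta\le1+\eta$. So (15) is at most $(2+o(1))\eta$ when $\eta^2j\to\infty$. Theorem 1(d) supplies the matching lower bound, and we conclude as in (14).

In (iii) we have $\mathbb EY=m$. Hence $\mathbb E\sum_i|C_i|^2\le(1+m)N=o(N^{4/3})$. ∎

Part (i) shows that the threshold $1/h$ in Theorem 1 cannot be lowered. For fixed $0<\varepsilon\le1$, take $m=1+\lfloor1/\varepsilon\rfloor$. Then $(1+\varepsilon)/d\le1/\Delta$ while $\lambda/d<1/m$, which proves the upper bound on $\delta^*(\varepsilon)$.

Part (ii) shows that the constant $2$ in Theorem 1(d) is exact. It also applies with $p=(1+\varepsilon)/d$ and $1/m\sim c\varepsilon$, where $0<c<1$, $\varepsilon\to0$ and $\varepsilon^3N\to\infty$. It then gives $|C_1|=(2(1-c)+o_P(1))\varepsilon N$. So Theorem 3(c) can fail when $\lambda/d\sim c\varepsilon$.

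Part (iii) shows that Theorem 3(b) can fail when $N^{1/3}\lambda/d\to\infty$, however slowly.
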